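\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{thrm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\mbg}{\mathfrak{g}}
\newcommand{\mbq}{\mathfrak{q}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}

\begin{document}

\begin{center}
{\bf\Large A short proof of Lau's theorem on\\[2pt] smooth images of rational homogeneous spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Answering a question of Remmert and Van de Ven, Lazarsfeld \cite{la} deduced from the work of Mori \cite{mr} that
$\proj^n$ has no smooth image of positive dimension other than $\proj^n$. Hwang and Mok extended this as follows.
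\begin{thm}[\cite{hm2}, \cite{hmb}]\label{hm}
A surjective holomorphic map from a rational homogeneous space of Picard number $1$ onto a projective manifold is
biholomorphic, unless the target is a projective space.
\end{thm}
Lau \cite{lau} then treated all spaces $G/Q$ with $G$ simple. We give a short proof of Lau's theorem, including
Theorem \ref{hm}. Beyond standard facts, it uses only the theorem of Mori that Lazarsfeld used. The main step is to
lift the vector fields of $G/Q$, by a trace construction, to the space of rational curves on the target. The proof
needs no minimal rational curves, no extension theorem for local maps and no classification of root systems.
\end{abstract}

\section*{1. Main statement}

(1.1) Before the work of Hwang and Mok, Theorem \ref{hm} was known for hyperquadrics (Paranjape and Srinivas
\cite{ps}, Cho and Sato \cite{cs}) and for Hermitian symmetric spaces (Tsai \cite{ts}). We shall prove the following
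statement, which has no restriction on the Picard number.

\begin{thrm}[Lau \cite{lau}]
Let $S=G/Q$ be the quotient of a connected, simply-connected simple complex Lie group by a parabolic subgroup, and
let $n=\dim S$. Every surjective holomorphic map $f:S\to X$ onto a projective manifold satisfies one of the
following.
\begin{enumerate}
\item $f$ is biholomorphic.
\item $f$ is finite and $X\cong\proj^n$.
\item $f$ is the composite of the canonical projection $G/Q\to G/Q'$ and a finite map $g:G/Q'\to X$, for some
parabolic subgroup $Q'\supsetneq Q$.
\end{enumerate}
\end{thrm}
In the third case we allow $Q'=G$. Applying the theorem to $g$, one sees that $g$ is biholomorphic or $X$ is a
projective space.

The result of Mori that we use is the following. For this form of it, see \cite[\S4]{la} or \cite[V.3.2]{ko}.
\begin{thm}[Mori \cite{mr}]\label{mori}
Let $X$ be an $n$-dimensional projective manifold with $-K_X$ ample, and let $U\subset X$ be a dense Zariski open
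set. If $u^*T(X)$ is ample for every non-constant map $u:\proj^1\to X$ with $u(0)\in U$, then $X\cong\proj^n$.
\end{thm}

(1.2) The earlier proofs go through varieties of minimal rational tangents. In \cite{hm2} their pull-backs to $S$ are
shown to be invariant under the isotropy groups. The local deck transformations of $f$ are then extended to
automorphisms of $S$ by Lie theory and the theory of differential systems \cite{ya}. The second proof of Theorem
\ref{hm}, in \cite{hmb}, avoids Lie theory. It rests on the birationality of the tangent map, on the theorems of
Kebekus \cite{ke} and of Cho, Miyaoka and Shepherd-Barron \cite{cms}, and on an extension argument of Cartan--Fubini
type. Lau follows the first approach. He adds a construction of minimal rational curves transversal to a fibration,
rank computations for the individual root systems, and an induction on the Picard number.

We verify the hypothesis of Theorem \ref{mori} directly. Let $f$ be finite and ramified, and let $x\in X$ be general.
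The isotropy groups of all the points of $f^{-1}(x)$ act on $T_x(X)$. In Section 2 we show that, for any rational curve
$u$ through $x$ which meets the branch divisor, the ample part of $u^*T(X)$ contains at $x$ a non-zero subspace
invariant under all these groups. In Sections 3--5 we show that the only such subspace is $T_x(X)$ and that the branch
divisor is ample. This takes one computation with divisor classes and one with the local reflection in the
ramification divisor.

Several ingredients come from earlier work. The reduction to Theorem \ref{mori}, and the transfer of positivity from
$T(S)$ to $T(X)$ along curves, are Lazarsfeld's. Comparing the isotropy groups on different sheets is an idea of
\cite{hm2}, and two sheets joined by the preimage of a rational curve are exploited in \cite[\S4]{hmb}. The trace
splitting of $f_*\mco$ was applied to sections of $f^*T(X)$ by Hwang, Kebekus and Peternell \cite{hkp}. Aprodu,
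Kebekus and Peternell \cite{akp} used it to characterize $\proj^n$ under an ampleness assumption on the associated
vector bundle. Sections of $f^*T(X)$ are also studied along rational curves in \cite[\S5]{hlw}. From \cite{lau} we take
Lemma \ref{sum} and the use of complementary distributions and Cauchy characteristics. Proposition \ref{compl} is
obtained there, by means of minimal rational curves, when the induced map of the bases is bijective. Lemma \ref{refl}
is a local variant of an eigenvalue argument applied to global automorphisms in \cite[(6.1)]{lau}, following
\cite{hm2}. We prove everything that we need from these papers. As far as we know, the lifting argument of Section 2
and the proofs of Propositions \ref{compl} and \ref{none} are new.\\

(1.3) The reduction to finite maps is classical \cite{bl}.
\begin{prop}\label{finite}
There is a parabolic subgroup $Q'\supset Q$ such that $f=g\circ\rho$, where $\rho:S\to G/Q'$ is the canonical
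projection and $g$ is finite.
\end{prop}
\begin{proof}
Let $A$ be a very ample line bundle on $X$. By the description of line bundles on $S$ recalled in (3.1),
$f^*A=\rho^*A'$ for some canonical projection $\rho$ and some ample $A'$. So $f$ is constant on the fibers of the
fiber bundle $\rho$, and $f=g\circ\rho$. Since $g^*A=A'$ is ample, $g$ is finite.
\end{proof}

From now on $n>0$ and $f$ is finite, of degree $d$. It is flat, because $S$ and $X$ are smooth. Let $R\subset S$ be
the ramification divisor and $B=f(R)$ the branch divisor. Put $X^\circ=X\setminus B$ and $S^\circ=f^{-1}(X^\circ)$. For
$s,t\in S^\circ$ with $f(s)=f(t)$, the \emph{intertwining map} from $s$ to $t$ is the germ of biholomorphism
$\varphi:(S,s)\to(S,t)$ with $f\circ\varphi=f$.

Let $Q_s$ be the isotropy group of $s\in S$ and $\mbq_s\subset\mbg$ its Lie algebra. Parabolic subgroups are connected
and self-normalizing, so $\mbq_s\neq\mbq_t$ for $s\neq t$.
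\begin{defn}
Let $x\in X^\circ$. A linear subspace $E\subset T_x(X)$ is \emph{stable} if $df_s^{-1}(E)$ is $Q_s$-invariant for
every $s\in f^{-1}(x)$.
\end{defn}

\section*{2. Vector fields on the space of rational curves}

We regard each $v\in\mbg$ as a vector field on $S$. For $s\in S^\circ$, let $v_s$ denote the germ of vector field on
$X$ at $f(s)$ which corresponds under $f$ to the germ of $v$ at $s$.\\

(2.1) Fix a map $u:\proj^1\to X$ such that $x=u(0)$ and $y=u(\infty)$ lie in $X^\circ$, and put
$$C=\proj^1\times_XS.$$
The curve $C$ is finite and flat of degree $d$ over $\proj^1$, and \'etale over $0$ and $\infty$. Hence it is
reduced, and each of its components maps onto $\proj^1$.

The sections $df(v)$, $v\in\mbg$, generate the pull-back of $u^*T(X)$ to $C$ at the points over $0$. So $u^*T(X)$ has
no summand of negative degree, and $H^1(\proj^1,u^*T(X))=0$. Therefore $\mathrm{Hom}(\proj^1,X)$ is smooth at $u$
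\cite[II.1]{ko}. Let $M$ be a small ball around $u$ in this space, which we shrink whenever necessary. Let
$e:M\times\proj^1\to X$ be the evaluation map, and let $e_0,e_\infty:M\to X$ be the evaluations at $0$ and $\infty$.
The differential of $e$ identifies vector fields $\xi$ on $M$ with sections of $e^*T(X)$ over $M\times\proj^1$. The
restrictions of such a section to $M\times\{0\}$ and $M\times\{\infty\}$ are $de_0(\xi)$ and $de_\infty(\xi)$.

Let $w$ and $w'$ be germs of holomorphic vector fields on $X$ at $x$ and $y$. We say that the pair $(w,w')$
\emph{lifts} if there is a germ of holomorphic vector field $\xi$ on $M$ at $u$ such that
$$de_0(\xi)=w\circ e_0,\qquad de_\infty(\xi)=w'\circ e_\infty.$$
If vector fields are related by a holomorphic map, then so are their brackets. Thus \emph{the pairs which lift form a
Lie algebra} under the componentwise bracket.

\begin{lem}\label{lift}
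If $(0,s)$ and $(\infty,t)$ lie on the same connected component $C'$ of $C$, then $(v_s,v_t)$ lifts for every
$v\in\mbg$.
\end{lem}
\begin{proof}
The space $(M\times\proj^1)\times_XS$ is proper over $M$, and its fiber over $u$ is $C$. Choose disjoint open
neighborhoods of $C'$ and $C\setminus C'$ in it. After shrinking $M$ they cover the whole space, so we obtain an open
and closed subspace $\mcc$ whose fiber over $u$ is $C'$. The projection $\mu:\mcc\to M\times\proj^1$ is finite and
flat. Hence $\mca=\mu_*\mco_\mcc$ is locally free, and the trace gives a splitting
$$\mca=\mco\oplus\mce^*$$
for a vector bundle $\mce$ on $M\times\proj^1$.

Since $C'$ is connected and reduced, $H^0(C',\mco)=\cpx$. So the restriction of $\mce^*$ to $\{u\}\times\proj^1$ has
no non-zero section. The restriction $\mce_u$ of $\mce$ is therefore a sum of line bundles of positive degree, and
$H^1(\proj^1,\mce_u(-2))=0$. Put $\Sigma=M\times\{0,\infty\}$. By semicontinuity and base change, the first direct
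image of $\mce(-\Sigma)$ on $M$ vanishes near $u$. Thus any section of $\mce$ over $\Sigma$ extends to
$M\times\proj^1$ after shrinking $M$.

The local inverses of $f$ through $s$ and $t$ define a section of $\mu$ over $\Sigma$. Evaluation of functions along
this section is a homomorphism $\mca|_\Sigma\to\mco_\Sigma$. It is the identity on the summand $\mco_\Sigma$, and on
the other summand it is given by a section of $\mce$ over $\Sigma$. It therefore extends to an $\mco$-linear map
$$\lambda:\mca\to\mco\qquad\text{on }M\times\proj^1.$$
Now $df(v)\in H^0(S,f^*T(X))$ pulls back to a section of $\mu^*e^*T(X)$, which is the same as a section of
$\mca\otimes e^*T(X)$. Its image under $\lambda\otimes\mathrm{id}$ is a section $\xi$ of $e^*T(X)$. By the choice of
$\lambda$, it equals $v_s\circ e_0$ on $M\times\{0\}$ and $v_t\circ e_\infty$ on $M\times\{\infty\}$.
\end{proof}

(2.2) Taking brackets and differences of these pairs produces a stable subspace.
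\begin{prop}\label{stable}
Let $u:\proj^1\to X$ be a map whose image meets $B$, with $x=u(0)\in X^\circ$. If $u^*T(X)$ is not ample, then
$T_x(X)$ has a stable subspace different from $0$ and $T_x(X)$.
\end{prop}
\begin{proof}
Choose the coordinate on $\proj^1$ so that $u(\infty)\in X^\circ$ also, and consider the vector spaces
$$\mcd=\{w:(w,0)\text{ lifts}\},\qquad E=\{w(x):w\in\mcd\}\subset T_x(X).$$

\emph{$E$ is stable.} Given $s\in f^{-1}(x)$, choose a point $(\infty,t)$ on the connected component of $C$
containing $(0,s)$. For $v\in\mbg$ and $w\in\mcd$, the pair
$$[(v_s,v_t),(w,0)]=([v_s,w],0)$$
lifts by Lemma \ref{lift}. So $[v_s,\mcd]\subset\mcd$. If $v\in\mbq_s$, then $v_s(x)=0$, and
$w(x)\mapsto[v_s,w](x)$ is, up to sign, the isotropy action of $v$ transported by $df_s$. Hence $df_s^{-1}(E)$ is
invariant under $\mbq_s$, and so under $Q_s$.

\emph{$E\neq0$.} Over a point of $u^{-1}(B)$ the curve $C$ has fewer than $d$ points, so $C$ has fewer than $d$
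connected components. One of them therefore contains two distinct points $(0,s)$ and $(0,s')$. It also contains a
point $(\infty,t)$. Both $(v_s,v_t)$ and $(v_{s'},v_t)$ lift, so $v_s-v_{s'}\in\mcd$ for all $v\in\mbg$. For
$v\in\mbq_{s'}\setminus\mbq_s$ this vector field does not vanish at $x$.

\emph{$E\neq T_x(X)$.} Every vector of $E$ is the value at $0$ of a section of $u^*T(X)$ which vanishes at $\infty$.
Such a section lies in the sum of the summands of positive degree, which is a proper subbundle by hypothesis.
\end{proof}

\section*{3. Line bundles and equivariant distributions}

(3.1) We recall some standard facts on $G/Q$; see for instance \cite[Part II]{ja}. Choose a Cartan subalgebra and
simple roots so that the Lie algebra $\mbq$ of $Q$ contains the Cartan subalgebra and all negative root spaces. Let
$\Delta_1$ be the set of simple roots whose root spaces are not in $\mbq$. The subalgebras of $\mbg$ containing $\mbq$
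correspond to the subsets $J\subset\Delta_1$. They give the canonical projections $\pi_J:S\to S_J$, where
$S_{\Delta_1}=S$ and $S_\emptyset$ is a point.

The group $\mathrm{Pic}(S)$ has a basis $L_\alpha$, $\alpha\in\Delta_1$, given by the fundamental weights. The
\emph{type} of a class $\sum a_\alpha L_\alpha$ will mean the set $\{\alpha:a_\alpha\neq0\}$. A class is effective if
and only if all $a_\alpha\geq0$, and it is then globally generated. The map $\pi_J^*$ identifies $\mathrm{Pic}(S_J)$
with the classes of type contained in $J$, and the ample classes on $S_J$ with the effective classes of type exactly
$J$. Finally, $-K_S$ is ample and $\chi(\mco_S)=1$.

An \emph{equivariant distribution} is a $G$-invariant subbundle $D\subset T(S)$. It is \emph{proper} if $D\neq T(S)$.
For each $s$, the map $D\mapsto D_s$ is a bijection onto the set of $Q_s$-invariant subspaces of $T_s(S)$. The
integrable equivariant distributions correspond to the subalgebras containing $\mbq$, so they are the distributions
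$$F_J=\ker(d\pi_J),\qquad J\subset\Delta_1.$$
We have $F_\emptyset=T(S)$ and $F_{\Delta_1}=0$, and $F_I\subset F_J$ if and only if $I\supset J$. The
\emph{complement} of $F=F_J$ is $F^c=F_{\Delta_1\setminus J}$. Thus $T(S)$ is the only integrable equivariant
distribution containing both $F$ and $F^c$, and $F^c=T(S)$ only if $F=0$.

The simplicity of $G$ enters only through the next lemma.
\begin{lem}\label{sum}
There are finitely many equivariant distributions, and any sum of proper ones is proper.
\end{lem}
\begin{proof}
The weight spaces of $\mbg/\mbq$ are one-dimensional, and a $Q$-submodule is a sum of some of them. This gives the
finiteness. As the adjoint representation is irreducible, the highest root space generates $\mbg$ under the negative
root spaces. So it generates the $Q$-module $\mbg/\mbq$, and the highest root is not a weight of any proper submodule.
It is then not a weight of their sum either.
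\end{proof}

(3.2) We now pass from stable subspaces to distributions.
\begin{defn}
An equivariant distribution $D$ \emph{descends} if every intertwining map preserves it. Equivalently,
$df(D_s)=df(D_t)$ for all $s,t\in S^\circ$ with $f(s)=f(t)$.
\end{defn}
\begin{lem}\label{generic}
There are a dense Zariski open set $U\subset X^\circ$ and a proper descending distribution $H$ such that, for all
$x\in U$ and $s\in f^{-1}(x)$, the space $df(H_s)$ is the sum of all proper stable subspaces of $T_x(X)$.
\end{lem}
\begin{proof}
For an equivariant distribution $D$, let $Z_D$ be the set of $s\in S^\circ$ such that $df(D_s)$ is stable. Consider
the pairs $(s,t)\in S^\circ\times_XS^\circ$ with $df(D_s)\neq df(D'_t)$ for each of the finitely many equivariant
distributions $D'$. They form a Zariski open set, whose image under the first projection is $S^\circ\setminus Z_D$.
This projection is \'etale, so $Z_D$ is Zariski closed in $S^\circ$.

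Let $U$ be the complement in $X^\circ$ of the sets $f(Z_D)$ with $Z_D\neq S^\circ$. Let $H$ be the sum of the proper
$D$ with $Z_D=S^\circ$. It is proper by Lemma \ref{sum}. For $x\in U$ and $s\in f^{-1}(x)$, the proper stable
subspaces of $T_x(X)$ are exactly the spaces $df(D_s)$ with $D$ proper and $Z_D=S^\circ$. Their sum is $df(H_s)$. In
particular $df(H_s)$ depends only on $x$. By continuity the same is true over all of $X^\circ$, so $H$ descends.
\end{proof}

\section*{4. Descent of canonical projections}

In this section we show that the integrable distributions which descend come in complementary pairs.\\

(4.1) Divisors on $X$ give rise to such distributions.
\begin{lem}\label{divisor}
If $A$ is an effective divisor class on $X$ and $f^*A$ has type $J$, then $F_J$ descends.
\end{lem}
\begin{proof}
The class $f^*A$ is the pull-back of an ample class on $S_J$. So $\pi_J$ contracts an irreducible curve
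$\Gamma\subset S$ if and only if $A\cdot f(\Gamma)=0$. Let $\varphi$ be the intertwining map from $s$ to $t$, and let
$Y$ be the fiber of $\pi_J$ through $s$. Every irreducible curve in $f^{-1}(f(Y))$ has the same image in $X$ as some
curve in $Y$, and is therefore contracted by $\pi_J$. Hence $f^{-1}(f(Y))$ lies in finitely many fibers. It follows
that $\varphi$ maps the germ of $Y$ at $s$ into the fiber through $t$.
\end{proof}

(4.2) To find a divisor for the complement, we use the operator $f^*f_*$ on $\mathrm{Pic}(S)$. It preserves effective
classes, and $f_*f^*$ is multiplication by $d$.
\begin{prop}\label{compl}
If an integrable equivariant distribution $F$ descends, then so does $F^c$.
\end{prop}
\begin{proof}
Let $F=F_J$. We may assume $J\neq\emptyset$, since otherwise $F^c=0$. Take an ample class $A$ on $X$. Then $f^*A$ is
ample, so
$$f^*A=L+L'$$
with $L$ effective of type $J$ and $L'$ effective of type $\Delta_1\setminus J$.

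We claim that the type of $f^*f_*L$ is contained in $J$. Represent $L$ by a divisor $Z$ pulled back from $S_J$ and
having no component in $f^{-1}(B)$. Then every component of $f^{-1}(f(Z))$ meets $S^\circ$. Given
$t\in f^{-1}(f(Z))\cap S^\circ$, choose $s\in Z$ with $f(s)=f(t)$. Since $F_J$ descends, the intertwining map takes the
germ of the $\pi_J$-fiber at $s$, which lies in $Z$, onto the germ of the fiber at $t$. So $f^{-1}(f(Z))$ contains the
whole fiber through $t$. Taking $t$ general on each component, we see that every component of $f^*f_*Z$ is pulled back
from $S_J$. This proves the claim.

Since $f^*f_*(L+L')=d(L+L')$, we can define
$$N=d\cdot L-f^*f_*L=f^*f_*L'-d\cdot L'.$$
By the first expression, the coefficients of $N$ outside $J$ vanish. By the second, its coefficients in $J$ are those
of the effective class $f^*f_*L'$. So $N$ is effective. But $f_*N=0$ and $f$ is finite, hence $N=0$. Thus
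$f^*(f_*L')=d\cdot L'$ has type $\Delta_1\setminus J$, and Lemma \ref{divisor} applies.
\end{proof}

\section*{5. The Frobenius bracket along the ramification divisor}

In this section we assume that $f$ is ramified.\\

(5.1) For an equivariant distribution $D$, the Lie bracket induces the Frobenius bracket $\bigwedge^2D\to T(S)/D$. Its
null space is the \emph{Cauchy characteristic} $Ch(D)\subset D$, and $D$ is integrable if and only if $Ch(D)=D$. If $D$
and $D'$ descend, then so do
$$D+D',\qquad D\cap D',\qquad D+[D,D],\qquad Ch(D).$$
Indeed, these have constant rank by homogeneity, and their formation commutes with local biholomorphisms.

Near a general point of a component of $R$ there are coordinates on $S$ and $X$ in which
$$f(z_1,z_2,\dots,z_n)=(z_1^m,z_2,\dots,z_n),\qquad m\geq2.$$
Fix one such coordinate polydisc in $S$, and let $R_0=\{z_1=0\}$ and $\partial_1=\partial/\partial z_1$. Call $D$
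\emph{tangent} if $D_p\subset T_p(R_0)$ for all $p\in R_0$, and \emph{transverse} if $\partial_1\in D_p$ for all
$p\in R_0$.
\begin{lem}\label{refl}
A descending distribution $D$ is either tangent or transverse. If it is transverse, then so is $Ch(D)$.
\end{lem}
\begin{proof}
Let $\zeta\neq1$ be an $m$-th root of unity and put $\sigma(z)=(\zeta z_1,z_2,\dots,z_n)$. The germs of $\sigma$ at
points of $S^\circ$ are intertwining maps. So $\sigma$ preserves $D$ there, and by continuity on the whole polydisc.
Thus $D|_{R_0}$ is the direct sum of its two eigenbundles for $d\sigma$, one contained in $T(R_0)$ and the other in
$\cpx\partial_1$. The latter has rank $0$ or $1$, which gives the first assertion.

Let $D$ be transverse and $p\in R_0$. Then $d\sigma$ acts trivially on $T_p(S)/D_p$. Since $\sigma$ respects the
Frobenius bracket, for $\eta\in D_p\cap T_p(R_0)$ we get
$$[\partial_1,\eta]=d\sigma[\partial_1,\eta]=[\zeta\partial_1,\eta]\qquad\text{in }T_p(S)/D_p.$$
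Hence $[\partial_1,\eta]=0$. These vectors $\eta$ and $\partial_1$ span $D_p$, so $\partial_1\in Ch(D)_p$.
\end{proof}

(5.2) We combine this with Proposition \ref{compl}.
\begin{prop}\label{none}
If $f$ is ramified, the only equivariant distributions which descend are $0$ and $T(S)$.
\end{prop}
\begin{proof}
Let $F$ be the intersection of all transverse descending distributions, among which is $T(S)$. Then $F$ is transverse
and descends. By Lemma \ref{refl},
$$F\subset Ch(D)\quad\text{for every transverse descending }D.\eqno{(*)}$$
Taking $D=F$, we see that $F$ is integrable. So $F^c$ descends by Proposition \ref{compl}, and we may take $D=F+F^c$
in $(*)$. The Frobenius bracket of this $D$ vanishes on $F\times D$ by $(*)$, and on $F^c\times F^c$ because $F^c$ is
integrable. Hence $F+F^c$ is integrable, and so equals $T(S)$. As $F\neq0$, the distribution $F^c$ is proper. Lemma
\ref{sum} now forces $F=T(S)$. Consequently every proper descending distribution is tangent.

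Let $W$ be the sum of all proper descending distributions. It is tangent. So is $W+[W,W]$, because a bracket of vector
fields tangent to $R_0$ is tangent to $R_0$. Thus $W+[W,W]$ is proper and descends, which means that it equals $W$. So
$W$ is proper and integrable. Its complement $W^c$ descends by Proposition \ref{compl}, and is not contained in $W$ by
(3.1). Therefore $W^c=T(S)$, that is, $W=0$.
\end{proof}

\section*{6. End of proof}

\begin{proof}[Proof of Main Theorem]
By Proposition \ref{finite}, either the third alternative holds or $f$ is finite. Suppose that $f$ is finite. If it is
unramified, then $1=\chi(\mco_S)=d\cdot\chi(\mco_X)$. So $d=1$ and $f$ is biholomorphic.

Now let $f$ be ramified. The class $f^*(-K_X)=-K_S+R$ is ample by (3.1), hence so is $-K_X$. Let $J\neq\emptyset$ be
the type of $f^*B$. The proper distribution $F_J$ descends by Lemma \ref{divisor}, so it is zero by Proposition
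\ref{none}. Thus $J=\Delta_1$ and $B$ is ample. In particular $B$ meets every curve in $X$.

Take $U$ and $H$ as in Lemma \ref{generic}. By Proposition \ref{none} we have $H=0$. So for $x\in U$ the only stable
subspaces of $T_x(X)$ are $0$ and $T_x(X)$. By Proposition \ref{stable}, $u^*T(X)$ is ample for every non-constant
$u:\proj^1\to X$ with $u(0)\in U$. Theorem \ref{mori} gives $X\cong\proj^n$.
\end{proof}

\section*{Remark}

For Theorem \ref{hm} alone, descending distributions are not needed. Let $Q$ be maximal and $f$ finite and ramified,
so that $B$ and $-K_X$ are ample. Let $u$ be any non-constant rational curve with $x=u(0)\in X^\circ$, let
$s\in f^{-1}(x)$, and form $\mcd$ and $E\neq0$ as in the proof of Proposition \ref{stable}. The space $\mcd$ is closed
under brackets. Suppose that $v,v'\in\mbg$ and $w,w'\in\mcd$ satisfy $v_s(x)=w(x)$ and $v'_s(x)=w'(x)$. Then
$[v_s-w,v'_s-w']$ vanishes at $x$, and expanding it gives $[v_s,v'_s](x)\in E$. So $\{v\in\mbg:v_s(x)\in E\}$ is a
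subalgebra strictly containing $\mbq_s$, and must be $\mbg$. Hence $E=T_x(X)$, the bundle $u^*T(X)$ is ample, and
Theorem \ref{mori} applies.

\end{document}
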